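\documentclass{article}
\usepackage{tabularx}
\usepackage{enumitem}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Splitting Graphs of Maximum Degree $3k-1$ into Small Components from Lists of Size $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haxell, Szab\'o, and Tardos (Bounded size components --- partitions and transversals. \textit{Journal of Combinatorial Theory, Series B}, 88, 2003) showed that graphs of maximum degree $5$ have $2$-colorings whose monochromatic components have bounded size.
Hendrey and Wood left open whether this is also true for lists of size $2$.
We prove that it is.
More generally, for every $k\geq 2$, every graph of maximum degree at most $3k-1$ can be colored from arbitrary lists of size $k$ so that the size of each monochromatic component is bounded by an absolute constant.
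We also give a version in which the size of a list depends on the degree of its vertex.
The number of colors is optimal for $k\leq 5$.
Whether three colors suffice for maximum degree $9$ is still unknown, with or without lists.
\end{abstract}

\section{Introduction}

We study vertex colorings in which adjacent vertices may have the same color, provided that all monochromatic components are small.
A coloring has \emph{clustering} $t$ if every monochromatic component has at most $t$ vertices.
A theorem of Lov\'asz~\cite{Lov66} gives every graph of maximum degree at most $3k-1$ a $k$-coloring whose monochromatic components are paths and cycles.
These can be arbitrarily long.
Haxell, Szab\'o, and Tardos~\cite{HST03} proved that for $k\geq 2$ the same number of colors is enough for bounded clustering.
In particular, two colors suffice for maximum degree $5$, while they do not for maximum degree $6$.

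Less is known when every vertex has its own list of colors.
Hendrey and Wood~\cite{HW19} obtained clustering $O(\Delta)$ for graphs of maximum degree $\Delta$ and lists of size $\lceil(\Delta+2)/3\rceil$.
This is one color more than in~\cite{HST03} whenever $\Delta\equiv 2 \pmod 3$.
They stated the first such case as an open problem: can every graph of maximum degree $5$ be colored from lists of size $2$ with bounded clustering?

Here, we answer this question in the affirmative, and we remove the extra color for all $\Delta\equiv 2\pmod 3$.
In addition, our bound on the clustering does not depend on $\Delta$.

All graphs are finite and simple.
A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and an \emph{$L$-coloring} gives each vertex a color from its own list.
Our results are the following.

\begin{theorem}\label{thm:main}
For every $k\geq 2$, every graph of maximum degree at most $3k-1$, and every list assignment $L$ with lists of size $k$, there is an $L$-coloring with clustering $10^8$.
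\end{theorem}

\begin{theorem}\label{thm:local}
Let $2\leq k\leq\Delta$, let $G$ be a graph of maximum degree at most $\Delta$, and let $L$ be a list assignment such that
\[
|L(v)|\geq k \qquad\text{and}\qquad \deg(v)\leq 3|L(v)|-1
\]
for every vertex $v$.
Then $G$ has an $L$-coloring with clustering $3\cdot 10^7\cdot\Delta/k$.
\end{theorem}

Theorem~\ref{thm:main} is the case $\Delta=3k-1$ of Theorem~\ref{thm:local}.
We have not optimized the constants.

Parts of the proof resemble the work of Axenovich, Ueckerdt, and Weiner~\cite{AUW17} on planar graphs of girth $6$, which builds on Havet and Sereni~\cite{HS06}.
They close a configuration under reachability, so that it can be colored without extending the monochromatic components around it.
They also organize short paths into a directed system, so that each monochromatic component lies in a union of few of these paths.
Our proof has similar steps, in a setting without planarity.

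\paragraph{Organization of the paper.}
Section~\ref{sec:survey} reviews clustered colorings of graphs of bounded degree and compares the known bounds with ours.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:local}, and Section~\ref{sec:lower} shows in which cases the number of colors is optimal.
Open questions are collected in Section~\ref{sec:conclusions}.

\section{Clustered Colorings of Graphs of Bounded Degree}\label{sec:survey}

Let $\chi_\star(\Delta)$ be the least $k$ for which there is a $t$ such that all graphs of maximum degree at most $\Delta$ have $k$-colorings with clustering $t$.
Define $\ch_\star(\Delta)$ in the same way for colorings from arbitrary lists of size $k$.
Clearly $\chi_\star(\Delta)\leq\ch_\star(\Delta)$.
For a general account of the area, see Wood~\cite{Wood18}.

\paragraph{Colorings without lists.}
Alon, Ding, Oporowski, and Vertigan~\cite{ADOV03} proved that $\chi_\star(\Delta)\leq\lceil(\Delta+2)/3\rceil$.
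For $\Delta\geq 3$, Haxell, Szab\'o, and Tardos~\cite{HST03} improved this to $\lceil(\Delta+1)/3\rceil$, and to $(1/3-\varepsilon)\Delta$ for some $\varepsilon>0$ and all large $\Delta$.
Their clustering for $\Delta=5$ is $20000$, which Berke~\cite{Ber08} reduced to $1908$.
Line graphs show that $\chi_\star(\Delta)\geq\lfloor(\Delta+6)/4\rfloor$, see~\cite{ADOV03,HST03}.
Without lists one can split a graph into parts of smaller degree and give each part its own colors.
This reduction is not available for arbitrary lists.

\paragraph{List colorings.}
For $\Delta\geq 3$, Hendrey and Wood~\cite{HW19} proved that lists of size $\lceil(\Delta+2)/3\rceil$ allow clustering $\lceil 19\Delta/2\rceil-17$.
For clustering independent of $\Delta$ they need more colors: lists of size $\lceil 2(\Delta+1)/5\rceil$ allow clustering $6$.
Both results require three colors for $\Delta=5$.

\paragraph{Bounded maximum average degree.}
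Improper list colorings of graphs of maximum average degree at most $m$ were studied in~\cite{HS06,HW19}.
The recent partition theorem of Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP26} shows that $\lfloor m/2\rfloor+1$ colors give bounded clustering for these graphs.
This is optimal for that class, but it too gives three colors for $5$-regular graphs.

\medskip

The bounds for small degrees are compared in Table~\ref{tab:overview}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\newcolumntype{C}{>{\centering\arraybackslash}X}
\begin{tabularx}{\textwidth}{|r|*{11}{C|}}
\hline
maximum degree $\Delta$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14\\
\hline
lower bound~\cite{ADOV03,HST03} & 2 & 2 & 3 & 3 & 3 & 3 & 4 & 4 & 4 & 4 & 5\\
\hline
upper bound~\cite{HW19} & 2 & 3 & 3 & 3 & 4 & 4 & 4 & 5 & 5 & 5 & 6\\
\hline
Theorem~\ref{thm:main} & 2 & \textbf{2} & 3 & 3 & \textbf{3} & 4 & 4 & \textbf{4} & 5 & 5 & \textbf{5}\\
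\hline
\end{tabularx}
\caption{Bounds on $\ch_\star(\Delta)$. The bold entries are new exact values.}
\label{tab:overview}
\end{table}

\begin{corollary}\label{cor:exact}
We have $\ch_\star(\Delta)\leq\lceil(\Delta+1)/3\rceil$ for all $\Delta\geq 3$.
If $3\leq\Delta\leq 8$ or $\Delta\in\{10,11,14\}$, then $\ch_\star(\Delta)=\chi_\star(\Delta)=\lceil(\Delta+1)/3\rceil$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

Fix $G$, $L$, $k$, and $\Delta$ as in the theorem.
Since $\deg(v)<3|L(v)|$, in any coloring some color of $L(v)$ appears on at most two neighbors of $v$.
This gives the following observation.
\begin{quote}
$(\ast)$ If a vertex has at least three neighbors of its own color in an $L$-coloring, then it can be recolored from its list so that the number of monochromatic edges decreases.
\end{quote}
Let $\varphi$ be an $L$-coloring with the fewest monochromatic edges, and let $H$ be the spanning subgraph of $G$ formed by these edges.
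By $(\ast)$, $H$ has maximum degree at most $2$.
A vertex is \emph{full} if it has degree $2$ in $H$, and a \emph{tip} otherwise.
Each component of $H$ contains at most two tips.
We write $N_c(v)$ for the set of neighbors $u$ of $v$ in $G$ with $\varphi(u)=c$.
These notions always refer to $\varphi$, also after some vertices have been recolored.

\paragraph{Idea of the proof.}
We cut the long paths and cycles of $H$ by recoloring a sparse set of full vertices.
If a recolored vertex joins only tips, then little harm is done, because a component has few tips.
If it joins a full vertex, then we recolor that vertex too, and continue with everything reached in this way.
The minimality of $\varphi$ leaves two outcomes.
Either the process stops after a bounded number of steps, or it runs along a long strip of triangles.

A strip can be cut as well, but the cut links two pieces of $H$ to tips elsewhere in the graph.
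These links form a directed system, and a long directed path in it would give a large monochromatic component.
Each cut of a strip comes in two versions, and we choose the versions so that no such path survives.

Several ingredients are taken from earlier work.
The coloring $\varphi$ is that of Lov\'asz~\cite{Lov66}.
Selecting the cuts by an independent transversal is the method of~\cite{ADOV03,HST03}, which was adapted to lists in~\cite{HW19}.
Ladder-like obstacles, and a second round of binary choices that stops components from chaining up, go back to the treatment of maximum degree $5$ in~\cite{HST03}.
Besides Hall's marriage theorem, the only result that we quote in this section is the following.

\begin{theorem}[Haxell~\cite{Hax01}]\label{thm:haxell}
Let $D\geq 1$ be an integer and let $\Gamma$ be a graph of maximum degree at most $D$ whose vertex set is partitioned into classes of size at least $2D$.
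Then $\Gamma$ has an independent set with one vertex in each class.
\end{theorem}

\paragraph{Structural properties of $\varphi$.}

Let $v$ be a full vertex and let $c\in L(v)-\{\varphi(v)\}$.
Then $|N_c(v)|\geq 2$ by the minimality of $\varphi$.
We call the pair $(v,c)$ a \emph{light option} if $|N_c(v)|=2$, and a \emph{tight option} if $|N_c(v)|=3$.
In these cases we also say that $c$ is light, respectively tight, at $v$.
An \emph{option} is a light or a tight option.
A neighbor of $v$ is \emph{stray} at $v$ if its color is different from $\varphi(v)$ and is neither light nor tight at $v$.
This includes all neighbors whose color is not in $L(v)$.

\begin{lemma}\label{lem:full}
Let $(v,c)$ be an option.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $(v,c)$ is light, then both vertices of $N_c(v)$ are tips.
\item If $(v,c)$ is tight, then any two full vertices of $N_c(v)$ are adjacent in $H$.
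\end{enumerate}
\end{lemma}
\begin{proof}
Recolor $v$ with $c$.
Every full vertex of $N_c(v)$ now has three neighbors of its own color.
In case (i) the number of monochromatic edges is unchanged, so applying $(\ast)$ to such a vertex would contradict the choice of $\varphi$.

In case (ii) the number has increased by $1$.
Suppose that $u,u'\in N_c(v)$ are full and not adjacent in $G$.
Apply $(\ast)$ to $u$.
The colors of the neighbors of $u'$ do not change, so we can then apply $(\ast)$ to $u'$.
The result has fewer monochromatic edges than $\varphi$, a contradiction.
Hence $uu'$ is an edge of $G$, and it belongs to $H$ because both ends have color $c$.
\end{proof}

\begin{lemma}\label{lem:count}
Every full vertex $v$ has at least $k/4$ and at most $\Delta/2$ options.
If $\ell$ colors are light at $v$, then at most $4\ell$ neighbors are stray at $v$.
\end{lemma}
\begin{proof}
Let $t$ be the number of tight colors at $v$, let $h$ be the number of colors $c\in L(v)$ with $|N_c(v)|\geq 4$, and let $s$ be the number of stray neighbors.
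Then $|L(v)|=1+\ell+t+h$ and $s\geq 4h$.
From
\[
2+2\ell+3t+s=\deg(v)\leq 3|L(v)|-1=2+3(\ell+t+h)
\]
we get $s\leq \ell+3h$.
It follows that $h\leq\ell$ and $s\leq 4\ell$.
Consequently $\ell+t\geq(|L(v)|-1)/2\geq (k-1)/2\geq k/4$.
Each option accounts for at least two neighbors, so $\ell+t\leq\Delta/2$.
\end{proof}

Using Lemma~\ref{lem:count}, we fix for every full vertex $u$ a map $\sigma_u$ from the stray neighbors of $u$ to the light colors at $u$ that takes each value at most four times.

\paragraph{Defining a graph $J$ on the tight options.}

The vertices of $J$ are the tight options.
Two of them, $(v,c)$ and $(u,a)$, are adjacent in $J$ if $uv\in E(G)$, $\varphi(v)=a$, and $\varphi(u)=c$.
A component $K$ of $J$ involves only two colors: each vertex of $G$ occurring in $K$ has one of them under $\varphi$, and its option in $K$ names the other.
So, within $K$, we may identify each option with its vertex.

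\begin{lemma}\label{lem:J}
Let $(v,c)$ be a tight option and let $K$ be its component in $J$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $u\in N_c(v)$ is full, then either $u$ is a neighbor of $v$ in $K$, or $u\notin K$ and $v$ is stray at $u$.
\item If $|K|\geq 7$, then $N_c(v)$ contains a tip.
\end{enumerate}
In particular, every component of $J$ with at least $7$ options is a path or a cycle.
\end{lemma}
\begin{proof}
Let $a=\varphi(v)$.
For (i), note that $a$ is not light at $u$ by Lemma~\ref{lem:full}(i), since $v\in N_a(u)$ is full.
If $a$ is tight at $u$, then $(u,a)$ is adjacent to $(v,c)$ in $J$.
Otherwise $u\notin K$ and $v$ is stray at $u$.

For (ii), suppose that all three vertices of $N_c(v)$ are full.
By Lemma~\ref{lem:full}(ii) they form a triangle $T$, which is a component of $H$.
Vertices at distance $1$ from $v$ in $K$ lie in $T$.
Vertices at distance $2$ are neighbors of $v$ in $H$, again by Lemma~\ref{lem:full}(ii).
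A vertex at distance $3$ would be adjacent in $H$ to a vertex at distance $1$.
It would therefore lie in $T$, and so have distance $1$ from $v$ by (i), which is absurd.
Hence $|K|\leq 1+3+2=6$.

The last statement holds because, by (ii), such a component has maximum degree at most $2$.
\end{proof}

\paragraph{Defining a move $M(p)$ for every option $p$.}

A \emph{move} $M$ consists of a set $Z(M)$ of full vertices, its \emph{core}, and an option $(v,b(v))$ for each $v\in Z(M)$.
We say that $M$ \emph{uses} these options.
The \emph{targets} of $M$ are the tips that lie in $N_{b(v)}(v)$ for some $v\in Z(M)$.
To each option $p$ we assign a move $M(p)$ that uses $p$, as follows.

\begin{enumerate}[label=\textbf{(M\arabic*)},leftmargin=3.5em]
\item If $p$ is light, then $M(p)$ uses only $p$.
\item Let $p$ be tight and let its component $K$ in $J$ have at most $10$ options.
Then $M(p)$ uses all options of $K$.
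In addition, consider each full vertex $u\notin K$ that lies in $N_c(v)$ for some $(v,c)\in K$, and fix one such $v$.
By Lemma~\ref{lem:J}(i), $v$ is stray at $u$, and $M(p)$ also uses the light option $(u,\sigma_u(v))$.
\item Let $p$ be tight and let its component in $J$ have at least $11$ options.
Then $M(p)$ uses $11$ consecutive options of this path or cycle, one of which is $p$.
\end{enumerate}

Moves of the first two kinds are called \emph{closed}.
A closed move is \emph{executed} by recoloring every vertex $v$ of its core with $b(v)$.
By the construction and Lemma~\ref{lem:full}(i),
\begin{equation}\label{eq:closed}
\text{every vertex of $N_{b(v)}(v)$ is a target of $M$ or lies in $Z(M)$}
\end{equation}
for each closed move $M$ and each $v\in Z(M)$.
Moves of the third kind are called \emph{ladders}.
Their execution is described after the next lemma.

\begin{lemma}\label{lem:sizes}
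Every move $M(p)$ has at most $22$ core vertices and at most $24$ targets.
For every option $q$ there are at most $41$ options $p$ such that $M(p)$ uses $q$.
\end{lemma}
\begin{proof}
A move of kind (M1) has one core vertex and two targets.
A ladder has $11$ core vertices and at most $9+2+2=13$ targets.
In (M2), the graph $K$ is connected, so there are at most $3|K|-2(|K|-1)\leq 12$ pairs $v,u$ with $(v,c)\in K$ and $u\in N_c(v)-K$.
Each such $u$ is either a target, or a further core vertex that contributes two targets.
This proves the first statement.

If $q$ is tight and $M(p)$ uses $q$, then $p$ lies in the same component of $J$ as $q$.
This component has at most $10$ options, or it is a path or cycle in which $p$ and $q$ have distance at most $10$.
So there are at most $21$ choices for $p$.

If $q=(u,b)$ is light and $M(p)$ uses $q$, then either $p=q$, or $p$ lies in a component of $J$ with at most $10$ options that contains $(v,\varphi(u))$ for some $v$ with $\sigma_u(v)=b$.
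There are at most four such $v$, and hence at most $1+4\cdot 10$ choices for $p$.
\end{proof}

\paragraph{The two versions of a ladder.}

Let $x_0,\ldots,x_{10}$ be the core vertices of a ladder, in their order along $J$.
They alternate between two colors, and $b(x_i)$ is the color of the vertices with index of the other parity.
By Lemma~\ref{lem:full}(ii), $x_ix_{i+2}\in E(H)$ for $0\leq i\leq 8$.
By Lemma~\ref{lem:J}(ii), for $1\leq i\leq 9$ we have
\begin{equation}\label{eq:ladder}
N_{b(x_i)}(x_i)=\{x_{i-1},x_{i+1},y_i\}\quad\text{for some tip } y_i.
\end{equation}
We call $x_0,x_1,x_9,x_{10}$ the \emph{ports} of the ladder.
Each port is incident to exactly one further edge of $H$.
This edge leaves the core, unless it is $x_0x_{10}$ or $x_1x_9$.

A ladder is executed in one of two \emph{versions}.
Each version exchanges the colors of two consecutive vertices and divides the core into four \emph{parts}:
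\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
version & recolored & parts\\
\hline
1 & $x_2,x_3$ & $\{x_0\}$, \ $\{x_1,x_2\}$, \ $\{x_5,x_7,x_9\}$, \ $\{x_3,x_4,x_6,x_8,x_{10}\}$\\
\hline
2 & $x_7,x_8$ & $\{x_0,x_2,x_4,x_6,x_7\}$, \ $\{x_1,x_3,x_5\}$, \ $\{x_8,x_9\}$, \ $\{x_{10}\}$\\
\hline
\end{tabular}
\end{center}
Each part contains exactly one port.
By~\eqref{eq:ladder}, after the exchange no monochromatic edge joins two different parts, except possibly $x_0x_{10}$ and $x_1x_9$.

A port is \emph{active} in a version if its part contains a recolored vertex.
Thus $x_1$ and $x_{10}$ are active in version~1 only, and $x_0$ and $x_9$ are active in version~2 only.
We put
\[
\tau(x_1)=y_2,\qquad \tau(x_{10})=y_3,\qquad \tau(x_0)=y_7,\qquad \tau(x_9)=y_8.
\]
So $\tau(x)$ is the tip that is joined to the part of $x$ when $x$ is active.

\begin{lemma}\label{lem:distinct}
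If two different ports $x,x'$ of a ladder satisfy $\tau(x)=\tau(x')$, then this tip is isolated in $H$.
\end{lemma}
\begin{proof}
The color of $y_i$ is determined by the parity of $i$, so the common tip $y$ is $y_2=y_8$ or $y_3=y_7$.
Carry out both versions at once, that is, recolor $x_2,x_3,x_7,x_8$.
The neighbors of these four vertices in $H$ all belong to $\{x_0,x_1,x_4,x_5,x_6,x_9,x_{10}\}$.
Hence eight monochromatic edges disappear.
By~\eqref{eq:ladder}, exactly eight new ones appear, two at each recolored vertex.
So the new coloring has as few monochromatic edges as $\varphi$.
The vertex $y$ keeps its edges of $H$ and gains two monochromatic edges.
By $(\ast)$, it has degree $0$ in $H$.
\end{proof}

\paragraph{Selecting a family $\M$ of moves.}

Two moves $M$ and $M'$, possibly equal, \emph{conflict} if one of the following holds.
\begin{enumerate}[label=\textbf{(C\arabic*)},leftmargin=3.5em,itemsep=0pt]
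\item Their cores intersect or are joined by an edge of $H$.
\item $M$ uses $(v,c)$ and $M'$ uses $(v',c)$ for some edge $vv'$ of $G$ and some color $c$.
\item Some component of $H$ contains a target of $M$ and a target of $M'$.
\end{enumerate}
Let $w=\lceil 34000\,\Delta/k\rceil$.

\begin{lemma}\label{lem:select}
There is a family $\M$ of moves $M(p)$, no two of which conflict, such that deleting their cores from $H$ leaves only components with at most $3w$ vertices.
\end{lemma}
\begin{proof}
Fix an option $p$.
We use Lemmas~\ref{lem:count} and~\ref{lem:sizes} to count the options $p'$ for which $M(p')$ conflicts with $M(p)$.
\begin{itemize}[leftmargin=1.5em,itemsep=0pt]
\item At most $66$ vertices lie in the core of $M(p)$ or are adjacent to it in $H$, and each has at most $\Delta/2$ options.
So (C1) holds for at most $66\cdot(\Delta/2)\cdot 41=1353\Delta$ options $p'$.
\item For (C2) there are at most $22$ choices of $(v,c)$ and at most $\Delta$ choices of $v'$.
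This gives at most $22\cdot\Delta\cdot 41=902\Delta$ options $p'$.
\item The components of $H$ that contain a target of $M(p)$ have at most $48$ tips in total.
A move with target $y$ uses $(v',\varphi(y))$ for some neighbor $v'$ of $y$.
So (C3) holds for at most $48\cdot\Delta\cdot 41=1968\Delta$ options $p'$.
\end{itemize}
The total is at most $D=4223\Delta$.

The full vertices of a component of $H$, if there are any, induce a path or a cycle.
Divide it into consecutive subpaths on $w$ vertices, called \emph{windows}, and one remainder with fewer than $w$ vertices.
Let $\Gamma$ be the graph whose vertices are the options $(v,c)$ with $v$ in a window, where distinct options $p,p'$ are adjacent if $M(p)$ and $M(p')$ conflict.
The windows partition $V(\Gamma)$ into classes of size at least $wk/4\geq 8500\Delta\geq 2D$.
Theorem~\ref{thm:haxell} gives an independent set with one option from each class.
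Let $\M$ consist of the corresponding moves.

Every window now contains a core vertex.
So a component that remains after deleting the cores meets at most two windows, and it contains neither of them completely.
Including a remainder and two tips, it has at most $3(w-1)+2\leq 3w$ vertices.
\end{proof}

We fix such a family $\M$.
The components of $H-\bigcup_{M\in\M}Z(M)$ are called \emph{segments}.
Every tip lies in a segment.
Since $H$ has maximum degree at most $2$, at most two edges of $H$ leave a segment, and at most one if the segment contains a tip.
If an edge of $H$ leaves a segment, then the segment contains at most one tip, and that tip has degree $1$ in $H$.

\paragraph{Choosing the versions, based on a directed system of ports.}

For ports $x,x'$ of ladders in $\M$, write $x\to x'$ if $x'$ is adjacent in $H$ to the segment containing $\tau(x)$.
This relation does not depend on the versions.

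\begin{lemma}\label{lem:versions}
Versions can be chosen for the ladders in $\M$ so that there are no ten distinct active ports $z_1,\ldots,z_{10}$ with $z_1\to z_2\to\cdots\to z_{10}$.
\end{lemma}
\begin{proof}
Every port $x$ has at most one successor, because at most one edge of $H$ leaves the segment containing the tip $\tau(x)$.

Every port $x'$ also has at most one predecessor.
Indeed, $x'$ is adjacent in $H$ to at most one segment, and this segment contains at most one tip $y$, which is not isolated in $H$.
A predecessor $x$ of $x'$ satisfies $\tau(x)=y$.
By (C3), all ports with this property belong to the same ladder, and by Lemma~\ref{lem:distinct} there is at most one of them.

Thus the relation $\to$ splits the ports into disjoint directed paths and cycles.
Divide each of these into \emph{groups} of four consecutive ports and one remainder of at most three consecutive ports.
A directed path that contains no whole group has at most $3+3+3$ ports.

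Any $m$ groups contain $4m$ different ports, and a ladder has four ports.
So these groups meet at least $m$ ladders.
By Hall's theorem, we can assign to the groups distinct ladders so that each group contains a port of its ladder.
For each assigned ladder, choose the version in which one such port is not active.
Choose the versions of the other ladders arbitrarily.
Now every group contains a port that is not active, and the lemma follows.
\end{proof}

\paragraph{Recoloring $G$ based on $\M$.}

Execute all moves of $\M$ simultaneously, with the versions given by Lemma~\ref{lem:versions}.
The cores are disjoint by (C1), so this defines an $L$-coloring $\psi$.
We partition $V(G)$ into \emph{blocks} of three kinds:
\begin{itemize}[leftmargin=1.5em,itemsep=0pt]
\item the segments;
\item the cores of the closed moves in $\M$;
\item the \emph{ladder blocks}, which are the parts of the ladders in $\M$, except that two parts of a ladder are united if their ports are adjacent in $H$.
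\end{itemize}
The table of parts shows that a ladder block has at most six vertices, and that at most one of them is recolored.

\begin{lemma}\label{lem:edges}
Every edge that is monochromatic under $\psi$ and joins two different blocks is of one of the following two types.
\begin{enumerate}[label=\textbf{(E\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item It joins a recolored vertex to a target of its move. If the vertex lies in the part of a port $x$, then $x$ is active and the target is $\tau(x)$.
\item It is an edge of $H$ between a segment and a port.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $uv$ be monochromatic under $\psi$.

First, assume that both $u$ and $v$ are recolored.
By (C2) they belong to the same move.
This move is closed, because the two recolored vertices of a ladder receive different colors.
So $u$ and $v$ lie in the same block.

Second, assume that $v$ is recolored and $u$ is not.
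Then $u\in N_{b(v)}(v)$.
If the move of $v$ is closed, then its whole core is recolored, so $u$ is a target by~\eqref{eq:closed}.
If the move is a ladder and $v=x_i$, then by~\eqref{eq:ladder} the vertex $u$ is either $y_i$ or the one of $x_{i-1},x_{i+1}$ that is not recolored.
The former gives (E1), and the latter lies in the same part as $v$.

Finally, assume that neither vertex is recolored.
Then $uv\in E(H)$, and neither vertex lies in the core of a closed move.
If both lie outside all cores, then they lie in the same segment.
If both lie in cores, then by (C1) they belong to the same ladder, and hence to the same ladder block.
Otherwise $uv$ leaves the core of a ladder, which gives (E2).
\end{proof}

\begin{lemma}\label{lem:final}
The coloring $\psi$ has clustering $795w+1440$.
\end{lemma}
\begin{proof}
Define a digraph $F$, without parallel arcs, on the set of blocks.
An edge of type (E1) gives an arc towards the segment containing the target.
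An edge of type (E2) gives an arc from the segment to the ladder block.
By Lemma~\ref{lem:edges}, each monochromatic component of $\psi$ lies in the union of the blocks of one weak component of $F$.

We claim that all in-degrees in $F$ are at most $1$.
The core of a closed move has in-degree $0$.
A ladder block formed from two parts also has in-degree $0$, since no edge of $H$ joins its ports to a segment.
Any other ladder block has a single port, and so has in-degree at most $1$.
Now consider a segment.
By (C3), all arcs entering it come from one move.
A closed move forms a single block.
The two tips joined to a ladder by edges of type (E1) have different colors, so they lie in different segments.
This proves the claim.

It follows that every weak component of $F$ has a block $B$ from which all its blocks can be reached by directed paths.
The block $B$ has at most $3w$ vertices, and its out-degree is at most $24$ by Lemma~\ref{lem:sizes}.
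Every other block of the component has an incoming arc, so it is a segment containing a tip or a ladder block with a single port.
In both cases its out-degree is at most $1$.
Hence the blocks other than $B$ are covered by at most $24$ directed paths, each alternating between segments and ladder blocks.

Consider one of these paths, and let $z_1,\ldots,z_m$ be the ports of its ladder blocks, in order.
For $i<m$, the block of $z_i$ has an outgoing arc.
So $z_i$ is active, and the next block is the segment containing $\tau(z_i)$.
This segment is adjacent in $H$ to $z_{i+1}$, that is, $z_i\to z_{i+1}$.
Lemma~\ref{lem:versions} gives $m-1\leq 9$.
Thus the path has at most $10$ ladder blocks and at most $11$ segments.

Altogether, the blocks of a weak component of $F$ contain at most
\[
3w+24\,(11\cdot 3w+10\cdot 6)=795w+1440
\]
vertices.
\end{proof}

Since $w\leq 34000\,\Delta/k+1$ and $\Delta\geq k$, the bound of Lemma~\ref{lem:final} is at most $3\cdot 10^7\cdot\Delta/k$.
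This proves Theorem~\ref{thm:local}.\qed

\section{Proof of Corollary~\ref{cor:exact}}\label{sec:lower}

The upper bound is Theorem~\ref{thm:main} with $k=\lceil(\Delta+1)/3\rceil$.
For the lower bound we recall the construction from~\cite{ADOV03,HST03}.

Let $j=\lfloor(\Delta+2)/4\rfloor$ and let $t$ be a positive integer.
By a theorem of Erd\H{o}s and Sachs~\cite{ES63}, there is a $2j$-regular graph $R$ of girth greater than $t$.
Its line graph has maximum degree $4j-2\leq\Delta$.
The graph $R$ has $j|V(R)|$ edges, so in any $j$-coloring of the line graph some color class consists of at least $|V(R)|$ edges of $R$.
These edges contain a cycle, which gives a monochromatic component with more than $t$ vertices in the line graph.
Therefore
\[
\ch_\star(\Delta)\geq\chi_\star(\Delta)\geq j+1=\lfloor(\Delta+6)/4\rfloor.
\]
This equals $\lceil(\Delta+1)/3\rceil$ for $3\leq\Delta\leq 8$ and for $\Delta\in\{10,11,14\}$.\qed

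\medskip

The case $j=2$ also shows that Theorem~\ref{thm:local} becomes false if one allows $\deg(v)=3|L(v)|$.
The assumption $k\geq 2$ is needed as well, as shown by a long path with the same one-element list at every vertex.

\section{Conclusions and open questions}\label{sec:conclusions}

We have shown that the bound $\lceil(\Delta+1)/3\rceil$ of Haxell, Szab\'o, and Tardos holds for list colorings, with clustering independent of $\Delta$.
This solves the problem of Hendrey and Wood for maximum degree $5$, and it determines $\ch_\star(\Delta)$ for the new values $\Delta=5,8,11,14$.

The main difference from~\cite{HW19} lies in the tight options.
Under the assumption $\deg(v)\leq 3|L(v)|-2$ made there, every full vertex has a light option, so a path can be cut by recoloring a single vertex.
With one more neighbor, every recoloring of a full vertex may create an additional monochromatic edge, and we have to follow its consequences through $J$.
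Stray neighbors account for the places where the lists of adjacent vertices do not agree.
The clustering is independent of $\Delta$ because the transversal is chosen among all options of a vertex, whose number grows at the same rate as the number of conflicts.

The first gap in Table~\ref{tab:overview} is at $\Delta=9$, where neither $\chi_\star$ nor $\ch_\star$ is known.
Our argument does not reach this case, since $(\ast)$ fails for vertices of degree $3|L(v)|$.
We also do not know whether $\ch_\star(\Delta)=\chi_\star(\Delta)$ for every $\Delta$.

The results of~\cite{HW19} hold for correspondence colorings.
Our proof uses that a component of $J$ involves only two colors, and it would be interesting to extend Theorem~\ref{thm:main} to that setting.
Finally, our constant is far larger than the bound $1908$ known for $\Delta=5$ without lists, and we ask for the least clustering that can be guaranteed for maximum degree $5$ and lists of size $2$.

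\end{document}
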